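# Arbitrary current–voltage curves, multiple reversal potentials and oscillations in the classical Poisson–Nernst–Planck model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which current–voltage curves the classical one-dimensional Poisson–Nernst–Planck (PNP) model can produce. For two ions between equal baths, the voltage is a continuous function of the current and has the same sign as the current. We prove that there is no other restriction: up to scaling of the axes, every such function is a uniform limit of PNP curves. A monotone permanent charge of one sign already gives arbitrarily many steady states at one voltage. The reversal potential is always unique for two ions, but three monovalent ions can have arbitrarily many. Finally, the two-ion model has time-periodic solutions at constant applied voltage. These results hold at positive Debye length.

## 1. Introduction

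The steady PNP model of a channel $[0,\ell]$ is

$$
-\varepsilon^2(a\phi')'=h\Big(\sum_k z_kc_k+Q\Big),\qquad -J_k=hD_k\,(c_k'+z_kc_k\phi'),\tag{1}
$$

$$
\phi(0)=V,\quad \phi(\ell)=0,\quad c_k(0)=l_k>0,\quad c_k(\ell)=r_k>0 .
$$

The fluxes $J_k$ are unknown constants, and $\varepsilon>0$. The permanent charge $Q(x)$ is bounded. The coefficients $a,h,D_k$ are measurable and lie between positive constants. The current is $I=\sum z_kJ_k$. A *reversal potential* is the voltage of a steady state with $I=0$. The baths are *equal* if $l_k=r_k$ for all $k$.

Call a channel *simple* if $a=h=1$, the $D_k$ are constant, the valences are $\pm1$, the baths are electroneutral, and $Q$ is a **positive** step function. Rescaling $x$ and $\varepsilon$ always gives $\ell=1$.

### Previous results

*Reversal potentials.* Eisenberg, Liu and Xu [5] treated equal diffusion coefficients in the limit $\varepsilon\to0$. Mofidi and Liu [14] allowed unequal ones. They proved uniqueness in that limit for two ions with $z_1=-z_2$ and a single block of charge, and singled out mixtures of more than two ions as an important problem. See also [13].

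*Current–voltage curves.* For the two-carrier semiconductor model, Alabau [1] proved that the current determines the steady state. At prescribed voltage, uniqueness is known under smallness assumptions and in special cases, for example [15]. The classical examples of nonuniqueness, due to Mock [12] and Rubinstein [16], use thyristor-like charges of alternating sign. Alabau [2] gave a method for constructing examples and transferred multiplicity from the electroneutral limit to small $\varepsilon$. In the ion channel literature, multiple states have been obtained by adding steric terms [6, 11].

*Dynamics.* Stability is known for weak currents, for example [4]. Periodic solutions are known under periodic applied voltage [9], and in models with field-dependent mobility (the Gunn effect).

### Results

The starting point is a uniqueness theorem. For the semiconductor model it is essentially Alabau's. We give a short proof for general valences and coefficients.

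**Theorem 1.** *Consider two ions with $z_1>0>z_2$, any channel and any $\varepsilon>0$. Distinct steady states, at equal or different voltages, carry distinct currents. The set of attained currents is open and contains $0$, and the state depends analytically on $I$. In particular there is exactly one reversal potential. For equal baths, $V(I)$ has the sign of $I$.*

The next three theorems are the main results. To my knowledge they are new.

**Theorem 2 (universality).** *Fix $D_1,D_2,\eta>0$ and a continuous function $f$ on $[-1,1]$ with $sf(s)\ge0$.*

*(a) There are a simple two-ion channel with equal baths and constants $I_*,V_*>0$ such that, for all small $\varepsilon>0$, every current in $[-I_*,I_*]$ is attained and*

$$
\big|V(I_*s)/V_*-f(s)\big|<\eta\qquad(-1\le s\le1).
$$

*(b) If the inequality is required only for $0\le s\le1$, then $Q$ can also be taken nondecreasing.*

Theorems 1 and 2 identify the closure of the set of rescaled current–voltage curves. Taking an oscillating $f$ in (b) gives the following.

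**Corollary.** *For every $N$ there is a positive nondecreasing $Q$ for which, for all small $\varepsilon$, there are at least $N$ steady states at every voltage in an open interval.*

By Lemma 3 below, the conclusion survives bounded perturbations of $Q$ that are small in $L^2$. So $Q$ may be smooth and strictly increasing, and either positive or with exactly one sign change, as in a diode.

**Theorem 3 (three ions).** *Let the valences be $(1,1,-1)$. Fix $0<D_1<D_2$, $\eta>0$ and numbers $0<y_1<\dots<y_N<\ln(D_2/D_1)$. There are $D_3>0$ and a simple channel which, for all small $\varepsilon>0$, has a reversal potential within $\eta$ of each of the $N$ voltages $\ln(r_3/l_3)+y_i$.*

The hypothesis $D_1\ne D_2$ is necessary. If $D_1=D_2$, the cations can be merged and Theorem 1 applies.

**Theorem 4 (oscillations).** *For any $D_1,D_2>0$ there are a simple two-ion channel with equal baths, an $\varepsilon>0$ and a constant voltage $V$ such that*

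$$
\partial_tc_k=D_k(c_k'+z_kc_k\phi')',\qquad-\varepsilon^2\phi''=c_1-c_2+Q,\tag{2}
$$

*with the boundary conditions above, has a positive solution that is periodic and nonconstant in time.*

Section 7 adds a uniqueness criterion for any number of ions and proves the monotonicity conjecture of [14].

The examples use extreme parameter ratios. They show what the equations permit and are not models of particular proteins. We make no claim about the stability of the states or orbits constructed.

## 2. Proof of Theorem 1

Put $u_k=\phi+z_k^{-1}\ln c_k$ and $V_k=z_k^{-1}\ln(r_k/l_k)$. By (1), $u_k$ is monotone and

$$
V-V_k=z_kJ_k\int_0^\ell\frac{dx}{z_k^2hD_kc_k}.\tag{3}
$$

This gives the sign statement for equal baths.

In Poisson's equation, $c_k=e^{z_k(u_k-\phi)}$. For bounded $V$ and $\sup|Q|$, the maximum principle therefore bounds $\phi$, $\ln c_k$ and $J_k$ **independently of $\varepsilon$**. For fixed $\varepsilon$, the states with $V$ in a compact interval form a compact set.

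A state exists for each $V$ by the usual Schauder argument. Given continuous $u_k$ lying between their boundary values, solve the monotone Poisson equation for $\phi$, and then the linear flux equations. The new $u_k$ are monotone and uniformly Lipschitz.

The next lemma adapts the sign-counting idea for tridiagonal cooperative systems [17].

**Lemma 1.** *Let*

$$
U_k'=\beta_kE+b_kg_k\quad(k=1,2),\qquad E'=h\,(\nu_1U_1+\nu_2U_2),
$$

*where $\beta_k,g_k,h,\nu_k$ lie between positive constants, the $\nu_k$ are continuous, and the constants $b_k$ satisfy $b_1b_2\le0$. If $U_1,U_2$ vanish at $0$ and $\ell$, then $U_1,U_2,E,b_1,b_2$ all vanish.*

*Proof.* Suppose not. Changing all signs if necessary, assume $b_1\ge0\ge b_2$. Then $U_1$ strictly increases where $E>0$, and $U_2$ strictly decreases where $E<0$. Call a point *good* if

$$
U_1>0,\ E>0,\qquad\text{or}\qquad U_2<0,\ E<0,\qquad\text{or}\qquad U_1>0>U_2 .
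$$

The good points form an open set.

We claim that if $U_1(x_0)=U_2(x_0)=0$, then points just right of $x_0$ are good and points just left of $x_0$ are not. This is clear if $E$ has one strict sign on a punctured neighbourhood of $x_0$, and in particular if $E(x_0)\ne0$. If $E(x_0)=0$, then $(b_1,b_2)\neq0$ and

$$
U_k=b_k\int_{x_0}^xg_k+O(|x-x_0|^3).
$$

If both $b_k$ are nonzero, this proves the claim. If only one is, then $E$ has one strict sign on a punctured neighbourhood, and the claim follows again.

Points just right of $0$ are thus good, and $\ell$ is not. Let $x_1>0$ be the first point that is not good. By the claim, $(U_1,U_2)(x_1)\ne0$.

Suppose $E>0$ just left of $x_1$. Then $U_1(x_1)>0$. Since $x_1$ is not good, $E(x_1)=0$ and $U_2(x_1)\ge0$. Hence $E'>0$ near $x_1$, a contradiction. The case $E<0$ is symmetric.

So zeros of $E$ accumulate at $x_1$ from the left. At these zeros $U_1>0>U_2$, so $U_1(x_1)\ge0\ge U_2(x_1)$. Also $\nu_1U_1+\nu_2U_2=0$ at $x_1$, since otherwise $E$ would be strictly monotone there. Thus $U_1(x_1)>0>U_2(x_1)$, and $x_1$ is good, a contradiction. ∎

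With $F=-\varepsilon^2a\phi'$, system (1) reads

$$
(z_kc_k)'=\frac{z_k^2c_kF}{\varepsilon^2a}-\frac{z_kJ_k}{hD_k},\qquad F'=h(z_1c_1+z_2c_2+Q).
$$

Given two states, apply Lemma 1 to

$$
U_k=e^{z_k\phi}z_k(\tilde c_k-c_k),\qquad E=\tilde F-F,\qquad b_k=z_k(J_k-\tilde J_k).
$$

For distinct states we get $b_1b_2>0$. So $I$ determines the state, and both $z_kJ_k$ increase strictly with $I$.

Lemma 1 also applies to the linearized system. It shows that, at fixed $I$, the analytic shooting map $(F(0),J_1)\mapsto(c_1(\ell),c_2(\ell))$ has invertible derivative. The implicit function theorem gives openness, analyticity in $I$, and continuous dependence on $Q\in L^\infty$.

Finally, take a state with $V=V_1$, so that $J_1=0$, and let $I_0$ be its current. By monotonicity, any state with current between $I_0$ and $0$ has $z_1J_1\cdot z_2J_2\le0$. By (3), its voltage lies between $V_1$ and $V_2$. The attained currents between $I_0$ and $0$ therefore form a nonempty, relatively open and closed set. So $0$ is attained. ∎

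## 3. The electroneutral limit

From here through Section 6, $a=h=1$ and the diffusion coefficients are constant. For two ions of valences $1,-1$, write $p=c_1$, $n=c_2$, $j_p=J_1/D_1$ and $j_n=-J_2/D_2$. Let $l,r$ be the bath concentrations and put $V_p=\ln(r/l)$. For every $\varepsilon$, the product $w=pn$ satisfies

$$
w'=j_np-j_pn,\qquad w(0)=l^2,\quad w(\ell)=r^2,\tag{4}
$$

and

$$
V-V_p=j_p\int\frac{dx}p,\qquad V+V_p=j_n\int\frac{dx}n,\qquad I=D_1j_p+D_2j_n .\tag{5}
$$

A *neutral state* is a solution of (4)–(5) with $w>0$, where $p,n>0$ are defined by $pn=w$ and $n-p=Q$. The two formulas for $V$ in (5) agree by (4). We write $\sigma=p+n=\sqrt{Q^2+4w}$.

**Lemma 2.** *Suppose $-\varepsilon^2\psi''+k(\psi-g)=0$ along a sequence $\varepsilon\to0$. Assume the functions $k$ lie between fixed positive constants, the boundary values of $\psi$ are bounded, and $g\to g_0$ in $L^2$. Then $\psi\to g_0$ in $L^2$.*

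*Proof.* Choose functions $\chi$ with the boundary values of $\psi$, bounded in $H^1$ and within $\eta$ of $g_0$ in $L^2$. Test the equation with $\psi-\chi$ and use $\psi'(\psi'-\chi')\ge-\chi'^2/4$. This gives $\limsup\|\psi-\chi\|_2\le C\eta$. ∎

**Lemma 3.** *Let $Q$ be bounded, with $Q\ge q_0>0$. For each $I$ there is exactly one neutral state with current $I$.*

*Suppose $\varepsilon_m\to0$, $I_m\to I$, and $Q_m\to Q$ in $L^2$ with $\sup|Q_m|$ bounded. For large $m$, the channel $(Q_m,\varepsilon_m)$ has a state with current $I_m$. Its $V,j_p,j_n$ converge to those of the neutral state. Its $p,n$ converge in $L^2$ and stay between positive constants.*

In particular the convergence is uniform for $I$ in compact sets.

*Proof.* At fixed $I$, the right side of (4) is locally Lipschitz in $w$ and strictly decreasing in $j_p$. Scalar comparison gives uniqueness.

Consider any states of $(Q_m,\varepsilon_m)$ with bounded voltages. By Section 2, $u_1,u_2,w$ are uniformly Lipschitz, so a subsequence converges uniformly. Apply Lemma 2 to $\phi$, with $g$ defined by $e^{u_1-g}-e^{g-u_2}+Q_m=0$. Then $p,n$ converge in $L^2$, and the limit is a neutral state.

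Fix $I_1>|I|$. Neutral states with currents in $[-I_1,I_1]$ satisfy $|V|<K$ for some $K>|V_p|$. Indeed, if $j_pj_n\le0$ then $|V|\le|V_p|$. Otherwise $|j_n|\le I_1/D_2$, and we use $n\ge q_0$ in (5).

Hence, for large $m$, no state with current in $[-I_1,I_1]$ has $|V|=K$. The currents in $[-I_1,I_1]$ attained with $|V|<K$ then form a relatively open and closed set containing $0$. So all are attained. Compactness and uniqueness finish the proof. ∎

## 4. Proof of Theorem 2

The physical mechanism is conductivity modulation, familiar from semiconductor devices. Ions accumulate in part of a weakly charged zone and short-circuit that part. We will see that its length is governed by a ratio of two Laplace transforms, and that such ratios are dense.

### The channel

Fix $L,\rho>0$ and positive step functions $q_1,q_2$ on $[0,\rho]$. Let $\delta>0$ be small. Set $\kappa=1/\delta$ in case (a) and $\kappa=\delta$ in case (b). The channel has three consecutive zones.

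1. The left zone is parametrized by $\tau\in[0,\rho]$, with $Q=\kappa q_1(\tau)$ and $dx=Q\,d\tau$.
2. The middle zone has length $L$ and $Q=\delta$.
3. The right zone is parametrized by $\tau\in[0,\rho]$, with $Q=q_2(\tau)/\delta$ and $dx=Q\,d\tau$.

The baths are $l=r=\kappa\delta$. Thus $l^2=1$ in case (a) and $l^2=\delta^4$ in case (b). Define

$$
A_i(s)=\int_0^\rho e^{-s\tau}q_i(\tau)^2\,d\tau .
$$

For $s>0$ put

$$
\text{(a)}\ \ B=A_1,\quad R=e^{-s\rho}+\frac{A_2}{B};\qquad\qquad\text{(b)}\ \ B=A_1+\frac{e^{-s\rho}}s,\quad R=\frac{A_2}B .
$$

**Lemma 4.** *As $\delta\to0$, the voltage of the neutral state with current $D_2s$ satisfies*

$$
\delta V\longrightarrow\big(sL-2\sqrt{R(s)}\big)_+\qquad\text{uniformly for }0<s\le1 .
$$

*Proof.* The baths are equal, so $j_p>0$ and $0<j_n\le s$. Since $n\ge Q$, (5) gives $0\le\delta V\le s(L+2\rho\delta)$. This handles $s$ near $0$. It suffices to consider sequences $\delta\to0$ along which $s$ tends to a positive limit. We pass to subsequences freely.

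*Side zones.* Write $j_p=\delta^2j$. Put $W=w/l^2$ in the left zone and $W=w$ in the right zone. In both, (4) becomes

$$
\frac{dW}{d\tau}=\frac{j_nW}{\theta}-j\theta q_i^2,\qquad 1\le\theta:=\frac nQ\le1+\frac{\delta^2W}{q_i^2}.
$$

On the left, $W(0)=1$, so $W\le e^\rho$. Positivity of $W(\rho)$ then bounds $j$. On the right, $W(\rho)\le1$, and Gronwall's inequality applied backwards bounds $W$. Hence $\theta\to1$ uniformly and $j_n=s+o(1)$.

Use the subscripts $-$ and $+$ for values at the left and right ends of the middle zone, taken from inside that zone. Integration gives

$$
e^{-s\rho}\,w_-/l^2=1-jA_1+o(1),\qquad w_+=l^2e^{-s\rho}+jA_2+o(1).\tag{6}
$$

*Middle zone.* Put $M=j_n-j_p$ and $S=j_n+j_p$, both equal to $s+o(1)$, and $p_*=\delta^3j/M$. Using $n=p+\delta$ in (4), we obtain

$$
\sigma'=M-\frac{\delta S}\sigma,\qquad\frac{j_n}n=\frac S\sigma+(\ln n)',\qquad p'=\frac{M(p-p_*)}\sigma.\tag{7}
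$$

Let $T=S\int dx/\sigma$, integrated over the middle zone. The side zones contribute at most $2\rho$ to $V=j_n\int dx/n$, and $\delta\le n_\pm\le C$. So $V=T+O(|\ln\delta|)$. The first identity in (7) now gives

$$
\delta V=sL-2\big(\sqrt{w_+}-\sqrt{w_-}\big)+o(1).\tag{8}
$$

*Case 1: $\lim\delta V>0$.* By (7), $p_--p_*=(p_+-p_*)e^{-MT/S}$, which is exponentially small in $1/\delta$. Hence

$$
w_-=p_-(p_-+\delta)=\delta^4\big(j/s+o(1)\big).
$$

By (6), $jB\to1$ and $w_+\to R$. By (8), $\delta V\to sL-2\sqrt R$, which is therefore positive.

*Case 2: $\lim\delta V=0$.* By (8), $\lim w_+\ge s^2L^2/4$, so $p_+>p_*$ eventually. By (7), $p_->p_*$, and so $w_-\ge\delta^4(j/s+o(1))$. Now (6) gives $\lim jB\le1$ and $\lim w_+\le R$. Thus $sL-2\sqrt R\le0$. ∎

In case (a), reflecting the channel changes the signs of $I$ and $V$ and replaces $(q_1(\tau),q_2(\tau))$ by $(q_2(\rho-\tau),q_1(\rho-\tau))$. Therefore, uniformly for $-1\le s<0$,

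$$
\delta V\longrightarrow-\Big(|s|L-2\sqrt{e^{-|s|\rho}+A_1(s)/A_2(s)}\Big)_+.\tag{9}
$$

### Choice of the profile

By piecewise linear interpolation we may assume that $f$ is Lipschitz. Choose $L$ with $|f(s)|\le L|s|/2$, and then $s_0\in(0,1)$ with $s_0L<\eta/4$. For $|s|\le s_0$, both $f$ and the limits above are smaller than $\eta/4$ in modulus.

Choose a positive continuous function $g$ on $[-1,1]$ with

$$
g(s)=\Big(\frac{|s|L-|f(s)|}2\Big)^{2\operatorname{sgn}s}\qquad(|s|\ge s_0).
$$

Write $g(s)=G\big(e^{-s}/(1+e^{-s})\big)$ with $G$ positive and continuous on $[0,1]$. Put

$$
a_{1k}=2^{-N}\binom Nk,\qquad a_{2k}=G(k/N)\,a_{1k},\qquad P_i(s)=\sum_{k=0}^Na_{ik}e^{-ks}.
$$

Then $P_2/P_1$ is the $N$th Bernstein polynomial of $G$, evaluated at $e^{-s}/(1+e^{-s})$. So $P_2/P_1\to g$ uniformly.

(a) Take $\rho=N+1$ and $q_i^2=a_{ik}$ on $[k,k+1)$. Then $A_2/A_1=P_2/P_1$, and $e^{-|s|\rho}\to0$ uniformly for $|s|\ge s_0$. As $N\to\infty$, the limits in Lemma 4 and (9) tend to $f$ uniformly on $|s|\ge s_0$.

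(b) Take $\rho>N$ and $q_i(\tau)^2=\sum_{k\le\min(\tau,N)}a_{ik}$. Then $q_1=1$ for $\tau\ge N$, so $sB=P_1$. Also $sA_2\to P_2$ uniformly on $[s_0,1]$ as $\rho\to\infty$. Choosing $N$ and then $\rho$ large makes $R$ uniformly close to $g$ there. Both $q_i$ are nondecreasing, and $\delta q_1\le\delta\le q_2/\delta$ for small $\delta$. So $Q$ is nondecreasing.

In both cases, now fix $\delta$ small, set $V_*=1/\delta$ and $I_*=D_2$, and apply Lemma 3. ∎

## 5. Proof of Theorem 3

### Three kinds of layers

Let $\gamma>0$ be small. Write $I=D_2s$ and $j_p=\gamma j$, so that $j_n=s-\gamma jD_1/D_2$. Consider the following layers of constant charge, each parametrized affinely by $\xi\in[0,1]$.

| Layer | $Q$ | Length | Limit of (4) as $\gamma\to0$ | Limit map |
|---|---|---|---|---|
| pool $\mathsf P(L)$ | $\gamma$ | $2L$ | $w_\xi=2Ls\sqrt w$ | $\sqrt w\mapsto\sqrt w+sL$ |
| amplifier $\mathsf A(\rho)$ | $\gamma^{-1/3}/\rho$ | $\gamma^{-1/3}$ | $w_\xi=s\rho w$ | $w\mapsto e^{s\rho}w$ |
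| barrier $\mathsf B(b)$ | $b/\gamma$ | $1$ | $w_\xi=-bj$ | $w\mapsto w-bj$ |

The limits follow from $n=(Q+\sqrt{Q^2+4w})/2$ and $p=w/n$. They are uniform for bounded $s,j$ and for $w$ in compact subsets of $(0,\infty)$.

**Lemma 5.** *Take a finite chain of these layers containing a barrier. Suppose that, for $s$ in a compact subset of $(0,\infty)$ and a continuous function $j(s)$, the limit maps carry $l^2$ to $r^2$ through positive values. Then, as $\gamma\to0$, the neutral state with current $D_2s$ converges uniformly to this limit solution, and*

$$
V-V_p\longrightarrow\sum_{\rm barriers}\ln\frac{w_{\rm in}}{w_{\rm out}}.\tag{10}
$$

*The convergence is also uniform over compact sets of layer parameters.*

*Proof.* The output of the limit maps is strictly decreasing in $j$. For any small $\eta'>0$ and then small $\gamma$, the true outputs at $j(s)\pm\eta'$ therefore lie on opposite sides of $r^2$. The unique neutral state has $j$ between these values. In (5), $j_p\,dx/p=\gamma jn\,dx/w$. This tends to $bj\,d\xi/w$ in a barrier and to $0$ in the other layers, which gives (10). ∎

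### Reduction to two ions

For valences $(1,1,-1)$, the functions $p=c_1+c_2$ and $n=c_3$ solve the two-ion problem with $j_p=J_1/D_1+J_2/D_2$ and $j_n=-J_3/D_3$. Conversely, a two-ion state gives a three-ion state by solving the linear equations for $c_1,c_2$, and then

$$
J_k=D_k\,(l_ke^V-r_k)\Big/\int e^\phi\,dx\qquad(k=1,2).
$$

The set of two-ion states $(\phi,p,n,j_p,j_n)$ does not depend on the diffusion coefficients. We parametrize it by $s=j_p+j_n$, applying the preceding results with both coefficients equal to $1$.

Put

$$
d_l=\frac{D_1l_1+D_2l_2}{l_1+l_2},\qquad d_r=\frac{D_1r_1+D_2r_2}{r_1+r_2}.
$$

Choose the proportions of the cations in the baths so that $\ln(d_r/d_l)>y_N$. With $y=V-V_p$, the three-ion current is

$$
D_3j_n+j_p\,\frac{d_le^y-d_r}{e^y-1}.
$$

When $j_p,j_n>0$ we have $y>0$, and this current has the sign of

$$
y-Y(t),\qquad\text{where}\quad t=\frac{j_p}{D_3j_n},\quad Y(t)=\ln\frac{1+d_rt}{1+d_lt}.\tag{11}
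$$

The function $Y$ is increasing and strictly concave, with $Y(0)=0$. Let $t_i=Y^{-1}(y_i)$. We build a channel for which (11) changes sign near every $t_i$.

### Construction

**Step 1.** We choose $\beta_i\in(0,1/t_i)$ so that the functions

$$
H_i(t)=-\sum_{k\ge i}\ln(1-\beta_kt),\qquad H_{N+1}=0,
$$

satisfy $H_{i+1}(t_i)<Y(t_i)<H_i(t_i)$.

Proceed downwards from $i=N$. Given the first inequality, choose $\beta_i$ so that $H_i(t_i)$ is slightly larger than $Y(t_i)$. Since $H_i$ is convex, $Y$ is strictly concave and both vanish at $0$, a small enough excess gives $H_i(t_{i-1})<Y(t_{i-1})$.

**Step 2.** Choose disjoint small intervals $[t_i^-,t_i^+]\subset(0,\infty)$ around the $t_i$ on which $|Y-y_i|<\eta/2$, $\beta_it<1$ and $H_{i+1}<Y<H_i$.

Let $s(t)>1$ solve $s-1/s=Kt$. Since $s(t)\to1$ as $K\to0$, we can fix $K>0$ such that, with $s=s(t)$,

$$
\begin{aligned}
H_i(t/s)+2\ln s&>Y(t)&&\text{at }t=t_i^-,\\
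H_{i+1}(t/s)+2\ln s&<Y(t)&&\text{at }t=t_i^+ .
\end{aligned}\tag{12}
$$

Write $s_i=s(t_i)$ and $s_i^\pm=s(t_i^\pm)$, and restrict $s$ to $[s_1^-,s_N^+]$.

**Step 3.** Take $l=1$, and for the moment set $j=s^2-1=Kts$. Build $N$ consecutive stages

$$
\mathsf A(\rho_i),\quad\mathsf P(L_i),\quad\mathsf B(\beta_iL_i^2/K),\qquad L_i=e^{\rho_is_i/2}.
$$

Suppose the input $w(s)$ of stage $i$ is positive and continuous. Under the limit maps, its barrier has

$$
1-\frac{w_{\rm out}}{w_{\rm in}}=\frac{\beta_i\,ts}{\big(s+e^{\rho_i(s-s_i)/2}\sqrt{w(s)}\big)^2}.
$$

For $s\le s_i^+$ this is at most $\beta_it/s<1$. As $\rho_i\to\infty$, it tends uniformly to $\beta_it/s$ on $s\le s_i^-$ and to $0$ on $s\ge s_i^+$. So the output is positive when $\rho_i$ is large.

Choose $\rho_1,\dots,\rho_N$ large, in this order. The $N$ barriers then contribute to (10) an amount as close as we like to $H_i(t/s)$ at $s_i^-$, and to $H_{i+1}(t/s)$ at $s_i^+$.

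**Step 4.** Append $\mathsf P(L)$ and $\mathsf B(L^2)$, and set $r=L$. For $j$ near $s^2-1$, the output of the whole chain is $L^2(s^2-j+o(1))$ as $L\to\infty$. The right boundary condition therefore has a continuous solution $j(s)=s^2-1+o(1)$. The last barrier contributes $2\ln s+o(1)$ to (10).

Fix $L$ large and then $\gamma$ small, and set $D_3=\gamma K$. By Lemmas 5 and 3, for all small $\varepsilon$ the quantity $t$ in (11) is uniformly close to $(s-1/s)/K$. By (12), $y-Y(t)$ is positive at $s_i^-$ and negative at $s_i^+$. The state depends continuously on $s$, so the current vanishes in between. At that point $y=Y(t)$ is within $\eta$ of $y_i$. ∎

## 6. Proof of Theorem 4

For $\rho\in[6,8]$ and small $\mu>0$, take $l^2=r^2=e^{79}$ and the chain

$$
\mathsf A(\rho),\ \ \mathsf B(b_0),\ \ \mathsf P(2),\ \ \mathsf B(b_1),\ \ \mathsf P(1),\ \ \mathsf B(3),\ \ \mathsf A(79),
$$

where $b_0=e^{79+\rho}-\mu^2$ and $b_1=(\mu+2)^2-1$. At $s=j=1$, the limit maps give the successive values

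$$
e^{79},\quad e^{79+\rho},\quad\mu^2,\quad(\mu+2)^2,\quad1,\quad4,\quad1,\quad e^{79}.
$$

By the implicit function theorem, Lemma 5 applies for $s$ near $1$. We show that a pair of eigenvalues crosses the imaginary axis near $\rho=7$.

### Step 1: the spectrum as $\varepsilon\to0$

Let $\mathcal L$ be the linearization of (2), at fixed voltage, about a steady state. It is $\operatorname{diag}(D_1,D_2)\,\partial_x^2$ plus an operator bounded from $(H_0^1)^2$ to $(L^2)^2$. Hence it is sectorial with compact resolvent.

Let $\psi$ be the perturbation of $\phi$. Write the perturbations of $p,n$ as $\hat p=p(m_1-\psi)$ and $\hat n=n(m_2+\psi)$, with $m_1,m_2,\psi\in H_0^1$. For $\varepsilon>0$, the map $m\mapsto(\hat p,\hat n)$ is an isomorphism of $(H_0^1)^2$. The eigenvalue problem is

$$
\begin{gathered}
\lambda\hat p=-D_1F',\qquad F=-pm_1'+j_p\hat p/p,\\
\lambda\hat n=D_2G',\qquad G=nm_2'+j_n\hat n/n,\\
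-\varepsilon^2\psi''+(p+n)\psi=pm_1-nm_2 .
\end{gathered}\tag{13}
$$

For $\varepsilon=0$ we use the same equations at the neutral state, with no boundary condition on $\psi$.

Inverting the operators $(pm_1')'$ and $(nm_2')'$ writes (13) as $m=K_\varepsilon(\lambda)m$, with $K_\varepsilon$ affine in $\lambda$. By Lemmas 2 and 3, the operators $K_\varepsilon(\lambda):(L^2)^2\to(H_0^1)^2$ are uniformly bounded and converge strongly to $K_0(\lambda)$. The embedding $H_0^1\subset L^2$ is compact. So, as operators on $(H_0^1)^2$, they are compact and converge in norm, locally uniformly in $(\lambda,I,\rho)$.

We use the operator Rouché theorem [7]. If $1-K_0(\lambda)$ is invertible on a circle, then for small $\varepsilon$ the families $1-K_\varepsilon$ and $1-K_0$ have the same number of characteristic values inside it, counted with multiplicity. For $\varepsilon>0$, these are the eigenvalues of $\mathcal L$ with their algebraic multiplicities.

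### Step 2: the neutral spectrum as $\gamma\to0$

At $\varepsilon=0$ put $v=w(m_1+m_2)$. Then $\hat p=\hat n=v/\sigma$, so $D_1F+D_2G$ is a constant, which we call $D_2\zeta$. Set $\lambda=\gamma D_1\Lambda$ and $F=\gamma f$. Then $G=\zeta-\gamma fD_1/D_2$, and (13) becomes

$$
v'=\frac{(j_n-j_p)v}\sigma+Gp-\gamma fn,\qquad f'=-\frac{\Lambda v}\sigma,\qquad m_2'=\frac Gn-\frac{j_nv}{\sigma n^2},\tag{14}
$$

with $v=m_2=0$ at both ends.

The characteristic values are the zeros of the determinant of the shooting map $(f(0),\zeta)\mapsto(v(\ell),m_2(\ell))$. A simple zero has multiplicity one, because a second eigenvector or a generalized eigenvector would make the determinant vanish to second order.

In the variable $\xi$, the coefficients of (14) converge uniformly in each layer as $\gamma\to0$. So the determinant converges locally uniformly in $(\Lambda,s,\rho)$. Write $[\,\cdot\,]$ for the increment across a layer. The limit equations give the following.

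* In a barrier, $f$ and $m_2$ are constant and $[v]=-bf$.
* In a pool or an amplifier, $v$ solves the variational equation of the limit equation in the table, with $\zeta$ as the variation of $s$. Moreover,
$$
[f]=-\Lambda\big([v]/s-\zeta[w]/s^2\big),\qquad[m_2]=[v/w].
$$

Take $s=j=1$. Let $f_0,f_1,f_2$ be the values of $f$ in the barriers. Let $\alpha_1,\alpha_2$ be the values of $v/(2\sqrt w)$ at the entrances of the pools. The limit problem is

$$
\begin{gathered}
b_0f_0=\rho e^{79+\rho}\zeta-2\mu\alpha_1,\\
b_1f_1=2(\mu+2)(\alpha_1+2\zeta)-2\alpha_2,\\
3f_2=4(\alpha_2+\zeta)+79\zeta,\\
f_0-f_1=\Lambda(4\alpha_1+4\zeta),\qquad f_1-f_2=\Lambda(2\alpha_2+\zeta),\\
(\rho+80)\zeta-\alpha_2+\frac{2(\alpha_1+2\zeta)}{\mu+2}-\frac{2\alpha_1}\mu=0 .
\end{gathered}
$$

The third equation expresses $v(\ell)=0$, and the last expresses $m_2(\ell)=0$. Eliminating $\alpha_1,f_1,\alpha_2,f_2$ with the other four shows that this system has the same determinant as the limit shooting map, up to a nonzero factor independent of $\Lambda$.

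Multiply the last equation by $\mu$ and let $\mu\to0$. Then $\alpha_1=0$, and

$$
f_0=\rho\zeta,\qquad3f_1=8\zeta-2\alpha_2,\qquad3f_2=4\alpha_2+83\zeta .
$$

The two remaining equations are

$$
2\alpha_2=(12\Lambda+8-3\rho)\zeta,\qquad2(\Lambda+1)\alpha_2+(\Lambda+25)\zeta=0 .
$$

Their determinant is a nonzero multiple of

$$
4\Lambda^2+(7-\rho)\Lambda+11-\rho .
$$

For $\rho\in[6,8]$, this polynomial does not vanish at $0$. It has exactly one root in $|\Lambda-i|\le\frac12$. That root is simple, lies in the interior, and has real part $(\rho-7)/8$.

Now fix, in this order, a small $\mu$, a small closed interval $\mathcal J$ around $I=D_2$, a small $\gamma$ and a small $\varepsilon$. Rouché's theorem, Step 1 and Lemma 3 give:

* For every $\rho\in[6,8]$, all currents in $[0,2D_2]$ are attained.
* For $(I,\rho)\in\mathcal J\times[6,8]$, $0$ is not an eigenvalue of $\mathcal L$.
* On this rectangle, $\mathcal L$ has a simple eigenvalue $\lambda(I,\rho)$ that is continuous and has positive imaginary part. It satisfies $\operatorname{Re}\lambda(I,6)<0<\operatorname{Re}\lambda(I,8)$.

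### Step 3: imaginary eigenvalues occur at finitely many currents

Fix $\rho$. Let $\Sigma$ be the set of $I\in[0,2D_2]$ at which $\mathcal L$ has two eigenvalues, possibly equal, with sum zero. Since $\mathcal L$ is real, $\Sigma$ contains every current at which an eigenvalue lies on the imaginary axis.

Near a given current, choose $c>0$ larger than all real parts of eigenvalues, with no eigenvalue on the line $\operatorname{Re}\lambda=-c$. The finitely many eigenvalues to the right of this line are those of a matrix analytic in $I$. They include every pair with sum zero. So $\Sigma$ is locally the zero set of the analytic function $\prod_{i,k}(\lambda_i+\lambda_k)$. It is therefore finite or the whole interval.

At $I=0$ we have $j_p=j_n=0$. Testing (13) with $\bar m_1$ and $\bar m_2$ gives

$$
\lambda\int\Big(\frac{|\hat p|^2}p+\frac{|\hat n|^2}n+\varepsilon^2|\psi'|^2\Big)=-\int\big(D_1p|m_1'|^2+D_2n|m_2'|^2\big).
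$$

All eigenvalues are thus negative, so $0\notin\Sigma$. Hence $\Sigma$ is finite.

### Step 4: bifurcation

Consider the set of $\rho$ with $\operatorname{Re}\lambda(\cdot,\rho)\ge0$ on $\mathcal J$, and the set with $\operatorname{Re}\lambda(\cdot,\rho)\le0$ on $\mathcal J$. Both are closed and nonempty, and by Step 3 they are disjoint. They cannot cover $[6,8]$. Fix $\rho$ in neither set. Then $\operatorname{Re}\lambda(\cdot,\rho)$ changes sign at some interior point $I_0$ of $\mathcal J$.

Regard (2), with the constant voltage $V(I)$, as an equation for the deviation from the steady state of current $I$. It is a semilinear parabolic equation whose nonlinearity is quadratic from $(H_0^1)^2$ to $(L^2)^2$. The center manifold theorem [8] reduces it near $I_0$ to a finite-dimensional $C^2$ family $\dot X=\mathcal F(X,I)$ with $\mathcal F(0,I)=0$. The linearization is invertible at $I_0$ and has no imaginary eigenvalues at nearby $I\ne I_0$.

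For $\beta>0$, let $\chi(\beta)$ be the change, as $I$ passes $I_0$, in the number of eigenvalues near $i\beta$ with positive real part. Under the conditions just verified, the Alexander–Yorke theorem [3] states: if $i\beta$ is an eigenvalue at $I_0$ and $\sum_{k\ge1}\chi(k\beta)$ is odd, then nonconstant periodic orbits accumulate at $(0,I_0)$.

We have $\chi(\operatorname{Im}\lambda(I_0,\rho))=\pm1$. The largest $\beta$ for which $\chi(\beta)$ is odd therefore satisfies the hypothesis. The resulting periodic solutions are $H^1$-close to a positive steady state, so they are positive. ∎

## 7. Two complements

### Uniqueness for small driving forces

The scale factor $V_*$ in Theorem 2 cannot be dropped, because multiplicity requires a driving force above a universal threshold. The proof is a contraction estimate for Gummel's iteration; compare [10].

**Proposition 5.** *For any number of ions of nonzero valence, any channel and any $\varepsilon>0$, there is at most one steady state at voltage $V$ if $|z_k(V-V_k)|<\ln9$ for all $k$.*

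*Proof.* Let $\psi=\tilde\phi-\phi$ be the difference of two solutions. The maximum principle for Poisson's equation gives $\|\psi\|_\infty\le\max_k\|\tilde u_k-u_k\|_\infty$.

The flux equation gives $e^{z_ku_k}=U_0(1-P)+U_1P$. Here $U_0,U_1$ are the boundary values, and $P(x)$ is the distribution function of the probability density proportional to $e^{z_k\phi}/(hD_k)$. Along the segment $\phi+\tau\psi$ we have $|\partial_\tau P|\le2|z_k|P(1-P)\|\psi\|_\infty$. Also

$$
\max_{0\le P\le1}\frac{|U_1-U_0|P(1-P)}{U_0(1-P)+U_1P}=\tanh\frac{|z_k(V-V_k)|}4<\frac12 .
$$

So $\|\tilde u_k-u_k\|_\infty\le c\|\psi\|_\infty$ with $c<1$, and $\psi=0$. ∎

### The conjecture of Mofidi and Liu

Here we use the notation of [14].

**Proposition 6.** *For $l\ne r$, the reversal potential $V_{rev}(Q_0,\theta)$ of [14] is strictly monotone in $Q_0$. Hence the reversal permanent charge is unique whenever it exists.*

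*Proof.* By scaling and reflection, take $z_1=1$ and $l>r$. Monotone increase for $\theta Q_0\ge0$ is proved in [14, §4.1]. So assume $m=-\theta Q_0>0$. Put

$$
T_a=S_a-m,\quad T_b=S_b-m,\quad R=\frac{T_a}{T_b},\quad\Delta=\frac1{T_b}-\frac1{T_a},\quad k=\frac{1-\beta}\alpha,\quad\kappa=\frac{\beta-\alpha}\alpha .
$$

By [14, §3], $l>A>B>r$, so $R>1$. The equations $G_2=0$ and $B-r=k(l-A)$ give

$$
\kappa=\frac{k\,(T_a-T_b+m\ln R)}{B-r}>\frac kB\,(T_a-T_b+m\ln R).
$$

The formulas for the derivatives of $G_1,G_2$ in [14, §3] give

$$
\frac{|\partial_AG_2|}{1-\theta^2}\,\partial_{Q_0}V_{rev}
=\Delta\Big(\frac A{T_a}+\frac{kB}{T_b}+\kappa\Big)+\Big(\frac1{AT_a}+\frac k{BT_b}\Big)\big((1-\theta^2)Q_0^2\Delta-m\ln R\big).
$$

Insert the bound on $\kappa$. Use $A^2+(1-\theta^2)Q_0^2=T_a(T_a+2m)$ and the corresponding identity for $B$. The right side then exceeds

$$
\Big(\frac1{AT_a}+\frac k{BT_a}\Big)\big((R-1)(T_a+2m)-m\ln R\big),
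$$

which is positive because $\ln R<R-1$. ∎
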